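\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\D}{\mathcal{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\W}{\mathcal{W}_{\mathcal{D}}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\SD}{S^{\mathcal{D}}}
\newcommand{\bd}{\dot{\Delta}}

\begin{document}
\title{Cofibrant manifolds and enriched model structures on diffeological spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Kihara's model structure on the category $\D$ of diffeological spaces is proper and that the product with any finite-dimensional manifold is a left Quillen functor. In particular, manifolds are cofibrant, which answers a question of Pavlov. Given any set of diffeological spaces, we enlarge the cofibrations so that its members have the same properties, and we determine when all objects remain fibrant. Finally, we prove that no model structure on $\D$ with these weak equivalences is cartesian, simplicial, or enriched over any monoidal model category.
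\end{abstract}
\maketitle

\section{Introduction}

Smooth homotopy theory needs a model category that contains the manifolds and is compatible with products and mapping spaces. Kihara \cite[Theorem 1.3]{K1} constructed a compactly generated model structure on the category $\D$ of diffeological spaces in which all objects are fibrant, and later showed that it is Quillen equivalent to simplicial sets \cite[Theorem 1.5]{K2}. Haraguchi and Shimakawa \cite{HS} constructed another model structure with the same weak equivalences.

More is known for the larger category of smooth sets, that is, of all sheaves on manifolds. Pavlov \cite{P} endowed it with a proper combinatorial \emph{cartesian} model structure in which all manifolds are cofibrant. He also proved that the same construction fails on $\D$, disproving a conjecture of Christensen and Wu. In Kihara's model structure, manifolds are known to have the smooth homotopy type of cofibrant objects \cite[Theorem 11.1]{K2}, and Pavlov \cite[Section 1]{P} asked whether they are actually cofibrant.

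The objective of this paper is to decide which of these properties can be had on $\D$ itself. We obtain all of them except the cartesian property, and we prove that this one cannot be obtained.

\subsection{The standard model structure}
Let $\Delta^n$ be Kihara's standard simplex, with boundary $\bd^n$ and horns $\Lambda^n_k$, and set $\SD X=\D(\Delta^\bullet,X)$. A smooth map $f$ is a \emph{weak equivalence} if $\SD f$ is one, or equivalently, if $f$ is bijective on all smooth homotopy groups \cite[Theorem 1.4]{K1}. We call a model structure on $\D$ \emph{admissible} if it has these weak equivalences. Kihara's model structure, which we call \emph{standard}, is the admissible one with generating cofibrations and generating trivial cofibrations
\[
\I=\{\bd^n\to\Delta^n\},\qquad \J=\{\Lambda^n_k\to\Delta^n\}.
\]
Unless otherwise stated, manifolds are finite-dimensional, Hausdorff, second countable and without boundary.

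\begin{thm}\label{A}
The standard model structure on $\D$ is proper. For every manifold $M$, the functor $M\times-:\D\to\D$ is left Quillen. In particular, every manifold is cofibrant.
\end{thm}

Manifolds with boundary are cofibrant too (Corollary \ref{boundary}).

\subsection{Enlarging the class of cofibrations}
Theorem \ref{A} fails for Hilbert space (Remark \ref{hilbert}), but this can be repaired by adding cofibrations. As in \cite{K2}, let $\W$ be the class of diffeological spaces that are smoothly homotopy equivalent to a cofibrant object of the standard model structure.

\begin{thm}\label{B}
Let $\Z$ be any set of diffeological spaces, and let $\Z^\times$ be the set of finite products of its members, including the empty product.
\begin{enumerate}
\item There is a proper combinatorial admissible model structure $\D_\Z$ on $\D$ with generating cofibrations
\[
\I_\Z=\{Z\times\bd^n\to Z\times\Delta^n\mid Z\in\Z^\times,\ n\ge0\}.
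\]
For every $Z\in\Z$, the object $Z$ is cofibrant and $Z\times-$ is left Quillen. The identity $\D\to\D_\Z$ is a left Quillen equivalence.
\item All objects of $\D_\Z$ are fibrant if and only if $\Z\subset\W$.
\end{enumerate}
\end{thm}

The class $\W$ contains the manifolds with corners, since they are smoothly homotopy equivalent to their interiors. It also contains the hereditarily $C^\infty$-paracompact, semiclassical infinite-dimensional manifolds \cite[Theorem 11.1]{K2}, such as paracompact Hilbert manifolds. Any set of such spaces can therefore be made cofibrant while every object stays fibrant.

\subsection{Nonexistence of enrichments}
One would like to replace the set $\Z$ by the class of all diffeological spaces, and to have the full pushout-product axiom. Neither is possible.

\begin{thm}\label{C}
Endow $\D$ with an arbitrary admissible model structure.
\begin{enumerate}
\item There is no monoidal model category $\V$ for which $\D$ is a $\V$-model category. In particular, $\D$ is not a simplicial model category for any simplicial structure, and it is not a monoidal model category for the cartesian product or for any other tensor product.
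\item Some object of $\D$ is not cofibrant.
\end{enumerate}
\end{thm}

Here $\V$-model categories are understood as in \cite[Definition 4.2.18]{Ho}. For the cartesian product the unit axiom is automatic, because $\SD$ preserves products. So it is the pushout-product axiom that fails.

The closest earlier results concern particular model structures or assume fibrancy. Kihara \cite[Section 4]{K2} showed that the standard model structure is not simplicial for the function complexes $\SD\D(X,Y)$. Clough \cite[Section 7.1]{C} showed that its analogue for sheaves is not cartesian, by playing the cartesian property against the fibrancy of all objects. Theorem \ref{C} assumes nothing about the fibrations, the cofibrations or the tensor product. In one case of its proof we spoil a pushout by adding a single curve to a diffeology. This idea comes from Pavlov's counterexample \cite{P}.

Section 2 collects facts on $\D$ and the standard simplices. Section 3 solves lifting problems on $M\times\Delta^n$, and Section 4 deduces Theorems \ref{A} and \ref{B}. Section 5 contains the constructions needed for Theorem \ref{C}, which is proved in Section 6.

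\section{Diffeological spaces and standard simplices}
In this section, we fix notation and state the known results that we use. Through Section 4, model-categorical terms refer to the standard model structure unless another is named.

\subsection{The category $\D$}
The category $\D$ is cartesian closed and locally presentable \cite[Section 2]{P}. We write $\D(X,Y)$ also for the internal hom. Colimits are formed on underlying sets, and a parametrization of a colimit is a plot exactly when it lifts locally to a plot of one of the terms. An \emph{embedding} is an isomorphism onto a diffeological subspace. Embeddings are closed under pushouts and transfinite composites, and a subspace of a colimit is the colimit of its preimages \cite[Proposition 2.1, Lemma 7.2]{K1}.

Topological terms refer to the $D$-topology. Homotopies are smooth and are concatenated using cut-off functions. We put $I=[0,1]$.

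\subsection{Local structure of $\Delta^n$}
For $0<\epsilon\le1$, let $C_\epsilon X$ be the pushout of $X\times[0,\epsilon)\leftarrow X\times\{0\}\to *$. Its points are written $[x,r]$ and its vertex is $o$. Thus $C_\epsilon\emptyset=\{o\}$, and $C_\epsilon$ preserves pushouts. We use the following results of \cite{K1}.

\begin{itemize}
\item[(S1)] For a manifold $M$, the space $M\times\Delta^n$ has the usual product topology. The inclusion $\Delta^n\to\R^{n+1}$ is smooth, and the interior of $\Delta^n$ has its usual diffeology (Propositions 2.9, 2.13, 3.2 and Lemmas 3.1, 4.2).
\item[(S2)] The simplex $\Delta^n$ is contractible and deformation retracts onto each horn. The complement of the barycenter $b_n$ deformation retracts onto $\bd^n$ (Remark 9.3 and Propositions 6.2, 8.1).
\item[(S3)] An open face of $\Delta^n$ of codimension $j\ge1$ has an open neighborhood $\R^{n-j}\times C_1\Delta^{j-1}$. The face corresponds to $\R^{n-j}\times\{o\}$, and the neighborhood meets $\bd^n$ in $\R^{n-j}\times C_1\bd^{j-1}$ (Lemma 4.3, Proposition 4.5 and the proof of Proposition 7.1).
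\end{itemize}

Deleting the vertex in (S3) shows that, for $a\ge1$, the simplex $\Delta^{a+l}$ has an open subspace $\R^a\times\Delta^l$ that meets the boundary in $\R^a\times\bd^l$.

\subsection{Compactness and excision}
\begin{lem}\label{compact}
\begin{enumerate}
\item The functor $\SD$ preserves transfinite composites of embeddings.
\item A compact subset of a relative $\I$-cell complex lies in a finite relative subcomplex, and this subcomplex is a diffeological subspace.
\end{enumerate}
\end{lem}
\begin{proof}
(1) By the inductive definition of its diffeology \cite[Definition 1.2]{K1}, $\Delta^n$ is covered by finitely many images of compact sets under plots. Each plot of the colimit lies locally in some stage. Hence a singular simplex has its image in one stage, and that stage is a subspace.

(2) The underlying space functor preserves colimits \cite[Lemma 2.7, Proposition 2.10]{K1}, so the corresponding topological fact \cite[Section 10.7]{Hi} applies. The inclusion of a subcomplex is a relative cell complex, hence an embedding.
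\end{proof}

\begin{lem}\label{excision}
If $\{U,V\}$ is an open cover of $X$, then $\SD$ sends the square formed by $U\cap V$, $U$, $V$ and $X$ to a homotopy pushout square.
\end{lem}
\begin{proof}
Let $S_{\rm aff}$ be the singular functor defined by the affine spaces $\{\sum x_i=1\}$. For every presheaf on cartesian spaces, the map to its associated sheaf induces a weak equivalence on $S_{\rm aff}$ \cite[Proposition 4.1]{P}. The union of the subpresheaves $U$ and $V$ has associated sheaf $X$, so $S_{\rm aff}U\cup S_{\rm aff}V\to S_{\rm aff}X$ is a weak equivalence. Finally, there is a natural weak equivalence $S_{\rm aff}\to\SD$ \cite[Theorem 1.1]{K3}.
\end{proof}

\section{Lifting problems on $M\times\Delta^n$}
In this section, we prove the main step toward Theorem \ref{A}. Let $p:E\to B$ be a trivial fibration and $M$ a manifold, and consider a commutative square
\begin{equation}\label{square}
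\begin{array}{ccc}
M\times\bd^n&\longrightarrow&E\\
\downarrow&&\downarrow\\
M\times\Delta^n&\longrightarrow&B.
\end{array}
\end{equation}
A \emph{solution} over an open set $U\subset M\times\Delta^n$ is a smooth map $U\to E$ that lifts the lower arrow and agrees with the upper arrow on $U\cap(M\times\bd^n)$. The solutions form a sheaf of sets $\LL$.

On a metrizable space, a section of a sheaf over a subset is a germ of sections along that subset. Compatible sections over the members of a locally finite closed cover can be glued. A sheaf is \emph{soft} if every section over a closed subset, possibly empty, extends to the whole space. See \cite[Chapter II, Sections 1 and 3]{G}.

\begin{prop}\label{soft}
The sheaf $\LL$ is soft. In particular, \eqref{square} has a global solution.
\end{prop}

We will patch local solutions along vertical homotopies, in the manner of Dold \cite{Do}. Two lemmas come first.

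\begin{lem}\label{convex}
Let $\Phi_\epsilon$ be either $C_\epsilon$ or the identity functor. Let $K\subset\R^a$ be compact and convex, let $V$ be an open neighborhood of $K$, and let $A\to Y$ be a finite relative $\I$-cell complex. Every lifting problem of $V\times\Phi_\epsilon A\to V\times\Phi_\epsilon Y$ against $p$ has a solution after shrinking $\epsilon$ and the neighborhood $V$.
\end{lem}
\begin{proof}
The functor $V\times\Phi_\epsilon(-)$ preserves pushouts, so we may assume that $A\to Y$ is $\bd^l\to\Delta^l$. We may also assume that $0\in K$ and that $V$ is convex.

\emph{Case 1: $\Phi_\epsilon=C_\epsilon$.} Choose a smooth function $\chi:\R^a\times[0,1)\to I$ with compact support in $V\times[0,\epsilon)$ and equal to $1$ near $K\times\{0\}$. Define
\[
\rho:\R^a\times C_1\Delta^l\to V\times C_\epsilon\Delta^l,\qquad
\rho(v,[y,r])=\big(\chi(v,r)v,\ [y,\chi(v,r)r]\big).
\]
This map is smooth and equals $(0,o)$ outside a compact set. By (S3), it extends by this constant to $\Delta^{a+l+1}$, and the extension maps the boundary smoothly into $V\times C_\epsilon\bd^l$. Pull the problem back along $\rho$ and solve it, using that $p$ is a trivial fibration. Since $\rho$ is the identity near $K\times\{o\}$, this gives the required solution.

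\emph{Case 2: $\Phi_\epsilon$ is the identity.} First choose a solution $s_0$ on $\{0\}\times\Delta^l$. This settles the case $a=0$. For $a\ge1$, choose smooth functions $\chi,\mu:\R^a\to I$ such that $\chi$ has compact support in $V$ and equals $1$ near $K$, while $\mu$ equals $0$ near $\operatorname{supp}\chi$ and $1$ outside a compact set. Let $h:\Delta^l\times I\to\Delta^l$ be a homotopy from the identity to a constant map. Then
\[
\rho(v,y)=\big(\chi(v)v,\ h(y,\mu(v))\big)
\]
extends by a constant from $\R^a\times\Delta^l$ to a smooth map $\Delta^{a+l}\to V\times\Delta^l$.

The boundary $\bd^{a+l}$ is covered by two open sets. The first is $\operatorname{int}\mu^{-1}(0)\times\bd^l$, which $\rho$ maps into $V\times\bd^l$. The second is the complement of $\operatorname{supp}\chi\times\bd^l$, which $\rho$ maps into $\{0\}\times\Delta^l$. We use the given lift on the first set and $s_0$ on the second. They agree on the overlap, so they define a lift on $\bd^{a+l}$. Extend it to $\Delta^{a+l}$ and restrict to a neighborhood of $K\times\Delta^l$ on which $\rho$ is the identity.
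\end{proof}

\begin{lem}\label{sphere}
Suppose that $Y\to *$ is a trivial fibration. Then the germ along $\partial I^k\subset\R^k$ of a smooth map to $Y$ extends to a germ along $I^k$.
\end{lem}
\begin{proof}
For $k=0$, this says that $Y$ is nonempty. Let $k\ge1$. Regard $S^{k-1}$ as a small sphere about $b_k$ in $\Delta^k$. Let $\rho:\Delta^k-\{b_k\}\to S^{k-1}$ be the radial projection, and let $r$ be the deformation retraction onto $\bd^k$ in (S2). For a smooth map $u:S^{k-1}\to Y$, the map $u\rho|_{\bd^k}$ extends to some $\bar u:\Delta^k\to Y$. Then $u\simeq u\rho r|_{S^{k-1}}=\bar u r|_{S^{k-1}}$, which is null-homotopic because $\Delta^k$ is contractible.

Represent the given germ on a neighborhood $O$ that is homotopy equivalent to $S^{k-1}$. By the above, there is a homotopy $H:O\times I\to Y$ from this representative to a constant map. Choose a smooth $\mu:\R^k\to I$ equal to $0$ near $\partial I^k$ and to $1$ near $I^k-O$. Then $x\mapsto H(x,\mu(x))$, extended by the constant, is the required map.
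\end{proof}

\begin{proof}[Proof of Proposition \ref{soft}]
We use induction on $n$, for all $p$ and $M$ at once.

\emph{Step 1: Reduction to a stratum.} A sheaf on a metrizable space is soft if its restrictions to a closed set $P$ and to the complement of $P$ are soft. Indeed, a section over a closed set $F$ extends first to $F\cup P$, then to a closed neighborhood of $F\cup P$, and then to the rest. Applying this to the skeleta of $\Delta^n$, it suffices to show that $\LL|_N$ is soft, where $N$ is the product of $M$ with an open face of some codimension $j$.

If $j\ge1$, put $\Delta=\Delta^{j-1}$ and $\Phi_\epsilon=C_\epsilon$. If $j=0$, put $\Delta=\Delta^0=\{o\}$ and let $\Phi_\epsilon$ be the identity. In both cases, $N=N\times\{o\}$ has a neighborhood $N\times\Phi_1\Delta$ that meets $M\times\bd^n$ in $N\times\Phi_1\bd$.

Pull the lifting problem back to $N\times\R^k\times\Phi_1\Delta$, and let $\LL_k$ be the restriction of its sheaf of solutions to $N\times\R^k\times\{o\}$. Thus $\LL_0=\LL|_N$, and sections of the $\LL_k$ can be pulled back along smooth maps over $N$. Call a compact set $K\subset N$ \emph{good} if, for every $k\ge0$, each section of $\LL_k$ over $K\times\partial I^k$ extends to $K\times I^k$. Here $\partial I^0=\emptyset$.

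\emph{Step 2: Compact convex subsets of a chart are good.} Let $K$ be such a set. Represent a section over $K\times\partial I^k$ by a solution $\sigma$ on $V\times O\times\Phi_\epsilon\Delta$, where $V$ and $O$ are open neighborhoods of $K$ and $\partial I^k$. Put
\[
A=(O\times\Delta)\cup_{O\times\bd}\bd,
\]
where the attaching map is the projection. On $V\times O\times\Phi_\epsilon\bd$, which contains $V\times O\times\{o\}$ if $j\ge1$, the map $\sigma$ is independent of the $O$-coordinate. Hence $\sigma$ and the upper arrow of \eqref{square} define a smooth map $V\times\Phi_\epsilon A\to E$ lying over $V\times\Phi_\epsilon\Delta\to B$.

Factor the projection $A\to\Delta$ as a relative $\I$-cell complex $A\to Y$ followed by a trivial fibration $Y\to\Delta$. There are a neighborhood $O'$ of $I^k$ and a smooth map
\[
e:O'\times\Delta\to Y
\]
over $\Delta$ that agrees with the canonical map to $A$ on $O'\times\bd$ and near $\partial I^k\times\Delta$. For $j=0$, this is Lemma \ref{sphere}. For $j\ge1$, it is the induction hypothesis applied to $Y\to\Delta^{j-1}$ and the manifold $\R^k$, since $j-1<n$. After shrinking $O'$, Lemma \ref{compact}(2) shows that $e$ maps into a finite relative subcomplex $Y_0$.

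By Lemma \ref{convex}, after shrinking $V$ and $\epsilon$, the map $V\times\Phi_\epsilon A\to E$ extends to $V\times\Phi_\epsilon Y_0$ over $V\times\Phi_\epsilon\Delta\to B$. The composite
\[
V\times O'\times\Phi_\epsilon\Delta\to V\times\Phi_\epsilon(O'\times\Delta)\to V\times\Phi_\epsilon Y_0\to E
\]
is a solution that agrees with $\sigma$ near $K\times\partial I^k\times\{o\}$.

\emph{Step 3: All compact subsets of a chart are good.} We first show that if $K_1$, $K_2$ and $K_1\cap K_2$ are good, then so is $K_1\cup K_2$. Let $\sigma$ be a section over $(K_1\cup K_2)\times\partial I^k$, and extend it to $\sigma_i$ over $K_i\times I^k$ for $i=1,2$.

Over $K_1\cap K_2$, place the pullbacks of $\sigma_1$, $\sigma_2$ and $\sigma$ on $I^k\times\{0\}$, $I^k\times\{1\}$ and $\partial I^k\times I$, respectively. This defines a section of $\LL_{k+1}$ over $(K_1\cap K_2)\times\partial I^{k+1}$. Extend it to a section $\tau$ over $(K_1\cap K_2)\times I^{k+1}$.

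Choose representatives, and an open set $U\supset K_1\cap K_2$ over which $\tau$ is defined and has the stated boundary values. Let $\chi:N\to I$ be smooth, equal to $0$ near $K_1$ and to $1$ near $K_2-U$. Consider the following three sections:
\begin{itemize}
\item $\sigma_1$ near $K_1$;
\item the pullback of $\tau$ along $(v,x)\mapsto(v,x,\chi(v))$ over $U$;
\item $\sigma_2$ near $K_2-U$.
\end{itemize}
They glue to a section over $(K_1\cup K_2)\times I^k$. It extends $\sigma$ and equals $\sigma_1$ over $K_1$.

By Step 2 and induction on the number of sets, finite unions of compact convex sets in a chart are good. Any compact subset of a chart has arbitrarily small neighborhoods of this form, so it is good as well.

\emph{Step 4: Softness of $\LL_0$.} Let $\sigma_1$ be a section over a closed set $F\subset N$, and let $K$ be a compact subset of a chart. Since $K$ is good, there is a section $\sigma_2$ over $K$. Since $F\cap K$ is good, the patching in Step 3 applies with $k=0$, $K_1=F$ and $K_2=K$. It extends $\sigma_1$ to $F\cup K$. Repeating this along a countable locally finite cover of $N$ by such sets $K$, we extend $\sigma_1$ to $N$.
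\end{proof}

\section{Proofs of Theorems \ref{A} and \ref{B}}
In this section, we study homotopy pushouts and mapping spaces, and then prove the two existence theorems.

\subsection{Homotopy pushouts and mapping spaces}
Call an embedding $A\to X$ \emph{flat} if $\SD$ sends its pushout square along every smooth map $A\to Y$ to a homotopy pushout square.

\begin{lem}\label{flat}
For any set $\Z$, every retract of a relative $\I_\Z$-cell complex is a flat embedding.
\end{lem}
\begin{proof}
Flat embeddings are closed under pushouts, retracts and transfinite composites. This follows from the pasting law for homotopy pushouts, their closure under retracts, and Lemma \ref{compact}(1). It therefore suffices to treat $A=Z\times\bd^n\to X=Z\times\Delta^n$.

Let $P=X\cup_AY$. Put $U=X-A$, $X'=X-Z\times\{b_n\}$ and $P'=X'\cup_AY$. Then $\{U,X'\}$ and $\{U,P'\}$ are open covers of $X$ and $P$ with the same intersection. By Lemma \ref{excision} and the pasting law, the square formed by $X'$, $X$, $P'$ and $P$ is sent to a homotopy pushout. By (S2), $A$ is a deformation retract of $X'$, and hence $Y$ is a deformation retract of $P'$. So the square formed by $A$, $X'$, $Y$ and $P'$ is also sent to a homotopy pushout. Pasting the two squares gives the result.
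\end{proof}

The direct implication of the next lemma also belongs to Kihara's comparison of function complexes \cite[Section 4]{K2}. We derive it from Proposition \ref{soft}.

\begin{lem}\label{oka}
A diffeological space $Z$ lies in $\W$ if and only if $\D(Z,-)$ preserves weak equivalences.
\end{lem}
\begin{proof}
$(\Rightarrow)$ The internal hom preserves homotopies in each variable, and weak equivalences are closed under retracts. So we may assume that $Z$ is an $\I$-cell complex.

A weak equivalence factors as a sequential relative $\J$-cell complex $X_0\to\operatorname{colim}X_m$ followed by a trivial fibration. Each $X_m$ deformation retracts onto $X_{m-1}$ \cite[Section 9.2]{K1}. Performing this deformation during the time $[\frac1{m+1},\frac1m]$ deforms the colimit onto $X_0$. The deformation is smooth because plots lie locally in a finite stage. Thus we need only treat a trivial fibration $p:E\to B$.

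Suppose that a map $\R^k\times Z\to B$ is given, together with a lift on $O\times Z$ for a neighborhood $O$ of $\partial I^k$. We construct a lift on $\R^k\times Z$ cell by cell. We require that on each cell $e$ it agree with the given lift over some neighborhood $O_e$ of $\partial I^k$. The boundary of a cell lies in finitely many earlier cells, so Proposition \ref{soft} provides the inductive step.

Consequently, a lift along $\D(Z,p)$ that is given near $\partial I^k$ can be replaced by a lift on $I^k$ with the same values on $\partial I^k$. Elements of smooth homotopy groups, and homotopies between them, can be represented by maps that are stationary near the faces of the cube. Hence $\D(Z,p)$ is bijective on all smooth homotopy groups.

$(\Leftarrow)$ Let $f:Q\to Z$ be a cofibrant replacement. Since $\D(Z,f)$ is surjective on $\pi_0$, there is a map $s$ with $fs\simeq1$. Since $\D(Q,f)$ is injective on $\pi_0$ by the first part, $sf\simeq1$.
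\end{proof}

\subsection{Proofs of the theorems}
\begin{proof}[Proof of Theorem \ref{B}]
(1) We use Smith's recognition theorem \cite[Theorem 1.7 and Propositions 1.15, 1.18]{B}. In a locally presentable category, a set of maps generates the cofibrations of a combinatorial model structure with a given class of weak equivalences, provided that:
\begin{itemize}
\item the class is accessible, is closed under retracts, and has the two-out-of-three property;
\item every map with the right lifting property against the set is a weak equivalence;
\item the cofibrations that are weak equivalences are closed under pushouts and transfinite composites.
\end{itemize}
The first condition holds because $\SD$ is a right adjoint between locally presentable categories, hence accessible, and the condition holds for simplicial sets. The second holds because $\I\subset\I_\Z$. The third follows from Lemmas \ref{flat} and \ref{compact}(1). Thus $\D_\Z$ exists.

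Lemma \ref{flat} also shows that $\D_\Z$ is left proper. The identity $\D\to\D_\Z$ is left Quillen, and it is a Quillen equivalence because the weak equivalences agree. In particular, $\SD$ sends the fibrations of $\D_\Z$ to Kan fibrations. It also preserves pullbacks, so $\D_\Z$ is right proper.

For $Z\in\Z^\times$, the left adjoint $Z\times-$ sends $\I_\Z$ into itself, up to isomorphism, and preserves weak equivalences. Hence it is left Quillen, and $Z=Z\times\Delta^0$ is cofibrant.

(2) Suppose that all objects are fibrant, and let $Z\in\Z$. The right Quillen functor $\D(Z,-)$ then preserves all weak equivalences, so $Z\in\W$ by Lemma \ref{oka}.

Conversely, suppose that $\Z\subset\W$. By Lemma \ref{oka} and the exponential law, $\D(Z,-)$ preserves weak equivalences for every $Z\in\Z^\times$. The set
\[
\J_\Z=\{Z\times\Lambda^n_k\to Z\times\Delta^n\mid Z\in\Z^\times\}
\]
consists of trivial cofibrations of $\D_\Z$. Factor any trivial cofibration $i$ of $\D_\Z$ as $qj$, where $j$ is a relative $\J_\Z$-cell complex and $q$ has the right lifting property against $\J_\Z$. Then $q$ is a weak equivalence. Each $\D(Z,q)$ is thus a standard fibration and a weak equivalence, so $q$ has the right lifting property against $\I_\Z$. It follows that $i$ is a retract of $j$.

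Hence $\J_\Z$ generates the trivial cofibrations. Each of its members has a retraction by (S2), so every object is fibrant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Properness is the case $\Z=\emptyset$ of Theorem \ref{B}(1). By Proposition \ref{soft}, the left adjoint $M\times-$ sends $\I$ to cofibrations, and so it preserves cofibrations. It preserves weak equivalences because $\SD$ preserves products. Finally, $M=M\times\Delta^0$ is cofibrant.
\end{proof}

\begin{cor}\label{boundary}
Every manifold $M$ with boundary is cofibrant in the standard model structure.
\end{cor}
\begin{proof}
Choose a closed collar $\partial M\times I\subset M$. By Theorem \ref{A}, the double mapping cylinder $Y$ of
\[
\partial M\times I\longleftarrow\partial M\times(0,1)\longrightarrow M-\partial M
\]
is cofibrant. Let $\chi:I\to I$ be smooth, equal to $0$ on $[0,\frac13]$ and to $1$ on $[\frac23,1]$. The map $(y,r)\mapsto((y,r),\chi(r))$ on $\partial M\times(0,1)$ extends to a smooth section of the projection $Y\to M$. Thus $M$ is a retract of $Y$.
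\end{proof}

\begin{rem}\label{hilbert}
The space $\ell^2$ is not cofibrant in the standard model structure. Its $D$-topology is the norm topology \cite[Theorem 4.11]{KM}. If it were a retract of an $\I$-cell complex, then Lemma \ref{compact}(2) would embed the Hilbert cube in a finite cell complex. This is impossible, since the latter has finite covering dimension.
\end{rem}

\section{Key constructions for the proof of Theorem \ref{C}}
In this section, we construct an invariant of paths and extract a cylinder functor from an enrichment. We then use the cylinder to produce smooth curves.

\subsection{An invariant of paths}
A \emph{path} is a smooth map from $\R$, with endpoints at $0$ and $1$.

\begin{lem}\label{cocycle}
Let $f:\hat X\to X$ be a quotient map in $\D$, and let $\theta:\hat X\to\mathbb Z$ be a function. Suppose that $\theta\xi-\theta\xi'$ is locally constant whenever $\xi$ and $\xi'$ are plots of $\hat X$ with $f\xi=f\xi'$. Then there is an integer-valued function $d$ on the paths of $X$ that is additive under concatenation, is invariant under homotopy relative to the endpoints, and satisfies
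\[
d(f\omega)=\theta(\omega(1))-\theta(\omega(0))
\]
for every path $\omega$ in $\hat X$.
\end{lem}
\begin{proof}
Let $\zeta:\R^m\to X$ be a plot. Call an integer-valued function on an open subset of $\R^m$ \emph{adapted} to $\zeta$ if it locally differs by a constant from $\theta\xi$, for a local lift $\xi$ of $\zeta$. By the hypothesis, the adapted functions form a torsor under the constant sheaf $\mathbb Z$. Since $\R^m$ is simply connected, there is a global adapted function $\vartheta$, unique up to a constant.

For $m=1$, put $d(\zeta)=\vartheta(1)-\vartheta(0)$. Adaptedness is preserved by precomposition with smooth maps, and a function adapted to a constant path is constant. Additivity follows, and so does homotopy invariance, by taking $m=2$.
\end{proof}

\subsection{The cylinder functor of an enrichment}
For the rest of this section and in Section 6.1, $\D$ carries a model structure with the following property.
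\begin{itemize}
\item[(W)] The map $\R\to*$ is a weak equivalence, and every weak equivalence induces an equivalence of smooth fundamental groupoids.
\end{itemize}
Every admissible model structure satisfies (W).

Suppose that $\D$ is a $\V$-model category, and let $\mathbf 1$ be the unit of $\V$. The action $\otimes:\D\times\V\to\D$ preserves colimits in each variable and satisfies the pushout-product axiom. Moreover, $Y\otimes Q\to Y$ is a weak equivalence for cofibrant $Y$, where $Q\to\mathbf 1$ is a cofibrant replacement.

\begin{lem}\label{cylinder}
There are a colimit-preserving functor $T:\D\to\D$ and natural maps $i_0,i_1:X\to TX$ and $\pi:TX\to X$, with $\pi i_0=\pi i_1=1$, that have the following properties.
\begin{enumerate}
\item If $Y$ is cofibrant, then $Y\sqcup Y\to TY$ is a cofibration and $\pi:TY\to Y$ is a weak equivalence.
\item If $A\to B$ is a trivial cofibration, then so is $(B\sqcup B)\cup_{A\sqcup A}TA\to TB$.
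\item Put $K=T(*)$. The natural map $TX\to X\times K$ is a smooth bijection.
\item The points $0=i_0(*)$ and $1=i_1(*)$ of $K$ are distinct.
\end{enumerate}
\end{lem}
\begin{proof}
Factor the fold map of $Q$ as a cofibration $Q\sqcup Q\to C$ followed by a weak equivalence. Let $\mathbf 1\sqcup\mathbf 1\to J$ be the pushout of this cofibration along $Q\sqcup Q\to\mathbf 1\sqcup\mathbf 1$. It is a cofibration, and $J$ maps to $\mathbf 1$. Put $T=-\otimes J$. The pushout-product axiom gives (2) and the first assertion of (1).

For cofibrant $Y$, the map $Y\otimes C\to TY$ is the pushout, along a cofibration, of the weak equivalence $Y\otimes(Q\sqcup Q)\to Y\sqcup Y$ between cofibrant objects. It is therefore a weak equivalence \cite[Proposition 13.1.2]{Hi}. So are $Y\otimes C\to Y\otimes Q\to Y$, which proves (1).

Let $X^\delta$ be the set $X$ with the discrete diffeology. The functor $T$ preserves coproducts and epimorphisms, and the epimorphisms of $\D$ are the surjections. Hence $\coprod_XK=T(X^\delta)\to TX$ is surjective. Its composite with $TX\to X\times K$ is the identity of the underlying set. This proves (3).

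If $0=1$, then $i_0=i_1$ by (3). By (1), two maps from a cofibrant object to a fibrant object that agree in the homotopy category are then equal. Take a nonempty cofibrant object and a fibrant replacement of $S^1$. By (W), the latter is path connected and has more than one point. Constant maps with distinct values agree in the homotopy category, because $\R\to*$ is a weak equivalence. This is a contradiction.
\end{proof}

We identify the set $TX$ with $X\times K$, so that $Tr=r\times1$ for every smooth map $r$. The diffeology of $TX$ need not be the product diffeology. However, for each $x\in X$, the map $k\mapsto(x,k)$ is smooth, since it is $T$ applied to $x:*\to X$.

Choose a weak equivalence $g:Y\to S^1=\R/2\pi\mathbb Z$ with $Y$ cofibrant. Put
\[
B=TY,\qquad A=i_0(Y)=Y\times\{0\}\subset B,\qquad\tau=g\pi:B\to S^1.
\]
The inclusion $A\to B$ is a trivial cofibration by Lemma \ref{cylinder}(1). Hence so is
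\begin{equation}\label{corner}
j:L=(B\sqcup B)\cup_{A\sqcup A}TA\longrightarrow TB.
\end{equation}
As a subset of $TB$, the space $L$ is the union of
\[
L_0=B\times\{0\},\qquad L_1=B\times\{1\},\qquad L_2=A\times K.
\]
\emph{Each plot of $L$ lies locally in one of these three sets.} We will show that some pushout of $j$ is not a weak equivalence.

\subsection{Curves in $TB$}
By (W), there is a smooth map $\ell:S^1\to Y$ such that $g\ell$ has degree one. Since $\pi i_0\ell=\pi i_1\ell$ and $\pi$ is a weak equivalence, the loops $i_0\ell$ and $i_1\ell$ are freely homotopic. So there is a smooth map
\[
H:\Omega=S^1\times\R\to B
\]
that equals $i_0\ell$ for $t\le0$ and $i_1\ell$ for $t\ge1$, where $t$ is the second coordinate. Let $q:\Omega\to K$ be the $K$-component of $H$, and put $p=\tau H$. For every smooth map $r:S^1\to B$, the map
\begin{equation}\label{plots}
(rp,q)=T(rg)\circ H:\Omega\to TB
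\end{equation}
is smooth. Let $G$ be the interior of $q^{-1}(0)$, and put $F=\Omega-G$.

\begin{lem}\label{point}
There is a point $w\in F$, with coordinates $(s,h)$ on a disk of radius less than $1$ centered at $w$, such that:
\begin{enumerate}
\item $p=z_0+s$, where $z_0=p(w)$;
\item the points $(0,h)$ with $h<0$ lie in $G$;
\item arbitrarily near $w$, there are points with $s>0$ and $q\ne0$.
\end{enumerate}
\end{lem}
\begin{proof}
Local maxima of $p|_F$ make sense in angle coordinates. Since $F$ is second countable, there are only countably many local maximum values. By Sard's theorem, we can choose a regular value $z_0$ of $p$ that is not one of them.

The set $p^{-1}(z_0)\cap(S^1\times[-1,2])$ is a compact one-manifold. It has an odd number of boundary points at $t=-1$, because $g\ell$ has degree one. Hence one of its arcs runs from $t=-1$ to $t=2$. This arc starts in $G$ and ends in $F$. Let $w$ be its first point in $F$.

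Since $p$ is a submersion at $w$, there are coordinates satisfying (1) and (2). By the choice of $z_0$, there are points of $F$ with $s>0$ arbitrarily near $w$. Since $\{q\ne0\}$ is dense in $F$, (3) follows.
\end{proof}

We will use polygons in this disk. Suppose that $y_1,y_2,\dots$ converge to $w$ at least geometrically. The polygon through these points has a smooth parametrization $\kappa:\R\to\Omega$ with
\[
\kappa(1/m)=y_m,\qquad\kappa=w\text{ on }(-\infty,0],\qquad\kappa=y_1\text{ on }[1,\infty).
\]
To obtain it, use on each edge a rescaled copy of one monotone function that is flat at its endpoints. The derivatives of any fixed order then tend to zero as $m\to\infty$; compare \cite[2.8]{KM}. We call the parametrization \emph{stopped} if this function is constant near its endpoints, and \emph{strict} if it is strictly monotone.

\section{Proof of Theorem \ref{C}}
In this section, we derive a contradiction from the trivial cofibration \eqref{corner}, and then treat cofibrant objects.

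\subsection{Proof of Theorem \ref{C}(1)}
We keep the notation of Section 5 and distinguish two cases.

\medskip\noindent\emph{Case 1: $A$ is not open in $B$.} There is a plot $\alpha$ of $B$, defined on a ball about $0$, such that $a=\alpha(0)\in A$ and $\alpha(x)\notin A$ for some $x$ arbitrarily near $0$.

\emph{Step 1: An oscillating curve.} By Lemma \ref{point}, we can choose inductively points $v_m$ with $q(v_m)\ne0$ and segments $[s_m',s_m'']\times\{h_m\}\subset G$, all within distance $2^{-m}$ of $w$, such that
\[
s(v_1)>s_1''>s_1'>s(v_2)>s_2''>s_2'>\cdots>0.
\]
Let $\kappa$ be a stopped parametrization of the polygon through
\[
v_1,\ (s_1'',h_1),\ (s_1',h_1),\ v_2,\ (s_2'',h_2),\ \dots.
\]
Choose smooth functions $\beta_m:S^1\to I$, supported in $z_0+(s_m',s_m'')$ and attaining the value $1$. Choose points $x_m$ with $\alpha(x_m)\notin A$, so small that $\sum\beta_mx_m$ converges in the $C^\infty$ topology. Put
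\[
r=\alpha\circ\textstyle\sum\beta_mx_m,\qquad\gamma=(rp,q)\circ\kappa:\R\to TB.
\]
By \eqref{plots}, $\gamma$ is smooth. Along the chosen segments it equals $(rp\kappa,0)$, and along the other edges it equals $(a,q\kappa)$. Hence:
\begin{itemize}
\item[(a)] $\gamma$ takes values in $L$ and is constant on $(-\infty,0]$;
\item[(b)] $\gamma|_{(0,\infty)}$ is a plot of $L$, because $\kappa$ is stopped;
\item[(c)] for each $\eta>0$, the set $\gamma((0,\eta))$ lies in none of $L_0$, $L_1$, $L_2$.
\end{itemize}
For (c), note that this set contains $(\alpha(x_m),0)$ and $(a,q(v_m))$ for large $m$.

\emph{Step 2: The pushout.} Let $X$ be the set $L$ with the final diffeology for $f=(1,\gamma):L\sqcup\R\to L$. The map $L\to X$ is a smooth bijection through which $j$ factors. Hence the pushout of $j$ along it is $X\to TB$, and this map is a trivial cofibration. By the two-out-of-three property, $L\to X$ is a weak equivalence. By (W), the path $\gamma$ is homotopic in $X$, relative to its endpoints, to a path in $L$.

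\emph{Step 3: The invariant.} Let $\theta:L\sqcup\R\to\mathbb Z$ be the indicator function of $(0,\infty)\subset\R$. We verify the hypothesis of Lemma \ref{cocycle}. Let $\xi$ be a plot of $L\sqcup\R$ with connected domain $U$. Let $N\subset U$ be the closed set of points having no neighborhood that $f\xi$ maps into one of $L_0$, $L_1$, $L_2$. This set depends only on $f\xi$.

If $\xi$ lands in $L$, then $N$ is empty. If $\xi$ lands in $\R$, then $N$ is the frontier of $\{\xi>0\}$. Indeed, (a) and (b) exclude all other points. At a frontier point, the image under $\xi$ of each connected neighborhood contains an interval $(0,\eta)$, so (c) applies.

Thus $\theta\xi$ is constant if $N$ is empty. If $N$ is not empty, then $\xi$ lands in $\R$ and $\theta\xi=0$ on $N$. On a component $U'$ of $U-N$, the function $\theta\xi$ is constant, and the closure of $U'$ meets $N$. By (a) and (c), the constant is $1$ exactly when $f\xi$ is nonconstant on $U'$. So in this case $f\xi$ determines $\theta\xi$.

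Lemma \ref{cocycle} therefore applies. It gives $d(\gamma)=1$, whereas $d$ vanishes on the paths in $L$. This contradicts Step 2.

\medskip\noindent\emph{Case 2: $A$ is open in $B$.} Now $q^{-1}(0)=H^{-1}(A)$ is open, so it equals $G$. In particular, $b=H(w)\notin A$.

\emph{Step 1: Two curves with a common initial point.} Choose points $(\rho_m,-2^{-m}h_0)$ in the disk, with $h_0>0$ and with $\rho_m$ strictly decreasing to $0$. By Lemma \ref{point}(2), we can take the $\rho_m$ so small that all edges of the polygon through these points lie in $G$. Let $\lambda$ be a strict parametrization of this polygon.

Choose a smooth map $r:S^1\to B$ with $r(z_0+s)=H(\lambda(s))$ for $|s|\le1$. Then $r(z_0)=b$ and $r(z_0+s)\in A$ for $0<s\le1$. Moreover, $\tau r(z_0+s)$ increases strictly from $z_0$ as $s$ runs through $[0,1]$.

By Lemma \ref{point}(3), choose points $v_m$ within distance $2^{-m}$ of $w$, with $q(v_m)\ne0$ and with $s(v_m)$ positive and strictly decreasing. Let $\kappa$ be a strict parametrization of the polygon through them. Define two paths in $TB$ by
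\[
\gamma=(rp,q)\circ\kappa,\qquad\gamma'=(b,\,q\lambda).
\]
Both equal $(b,q(w))$ on $(-\infty,0]$. For $u>0$, we have $\gamma(u)\in L_2$ and $\gamma'(u)=(b,0)$.

\emph{Step 2: The pushout.} Put $\Gamma=\gamma((0,1])$ and $C=\Gamma\cup\{(b,0)\}$. Let $f:L\to X=L/C$ collapse $C$ to a point. Then $X\to P=X\cup_LTB$ is a trivial cofibration, and $\gamma$ and $\gamma'$ have the same image in $P$.

Since $j$ is a weak equivalence, there is a path $\omega$ in $L$ from $\gamma(1)$ to $(b,0)$ that is homotopic in $TB$, relative to its endpoints, to $\gamma^{-1}\cdot\gamma'$. The loop $f\omega$ is null-homotopic in $P$, and therefore in $X$.

\emph{Step 3: The invariant.} Let $\theta$ be the indicator function of the point $(b,0)\in L$. If Lemma \ref{cocycle} applies, then $d(f\omega)=1$, which contradicts Step 2. It remains to verify the hypothesis of that lemma.

Write $\tau$ also for the composite $L\to B\to S^1$. It maps $C$ bijectively onto an arc $[z_0,z_0+\delta]$, and $\tau(b,0)=z_0$. The points $\gamma(1/m)$ are not in $L_0$, and their images under $\tau$ decrease to $z_0$. This implies the following.
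\begin{itemize}
\item[$(*)$] Let $\zeta$ be a continuous map from a connected space to $L$ with values in $C\cap L_0$. If $z_0$ lies in the closure of the image of $\tau\zeta$, then $\zeta$ is constant with value $(b,0)$.
\end{itemize}
Indeed, the image of $\tau\zeta$ is connected and misses all the points $\tau\gamma(1/m)$, so it is $\{z_0\}$. Note also that a plot of $L$ with a value in $(B-A)\times\{0\}$ lies in $L_0$ near that point.

Let $\xi$ and $\xi'$ be plots of $L$, defined on a ball, with $f\xi=f\xi'$. At each point, either $\xi=\xi'$ or both values lie in $C$. By symmetry, it suffices to show that the set
\[
O=\{\theta\xi-\theta\xi'=1\}=\{\xi=(b,0),\ \xi'\in\Gamma\}
\]
is empty or is the whole ball.

The set $O$ is open. Near a point of $O$ we have $\tau\xi\ne\tau\xi'$, so both values lie in $C$, and $\xi$ lies in $L_0$. By $(*)$, $\xi=(b,0)$ near this point, and then $\xi'\in\Gamma$ there.

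Suppose that $O$ is neither empty nor the whole ball. Then there is a segment $\sigma$ whose endpoint $u$ is not in $O$ and whose other points are. The set $L_2$ is open in $L$, being the preimage of $A$, and it does not contain $(b,0)$. Hence $\xi(u)\notin L_2$. Since $\xi$ lies in one of the $L_i$ near $u$ and takes the value $(b,0)$ there, we get
\[
\xi(u)\in(B-A)\times\{0\},\qquad\tau\xi(u)=z_0.
\]
If $\xi'(u)\ne\xi(u)$, then both values lie in $C$. This forces $\xi(u)=(b,0)$ and $\xi'(u)\in\Gamma$, that is, $u\in O$. So $\xi'(u)=\xi(u)$, and $\xi'$ lies in $L_0$ near $u$. On a short final part of $\sigma-\{u\}$, the map $\xi'$ thus takes values in $\Gamma\cap L_0$, and $\tau\xi'$ tends to $z_0$. This contradicts $(*)$.

Both cases are impossible, which proves Theorem \ref{C}(1). \qed

\begin{rem}
The proof used only (W). So Theorem \ref{C}(1) also holds for any model structure on $\D$ whose weak equivalences are the smooth homotopy equivalences. We do not decide whether such a model structure exists.
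\end{rem}

\subsection{Proof of Theorem \ref{C}(2)}
Suppose that all objects are cofibrant in an admissible model structure. Let $Z$ be a fibrant replacement of $S^1$, and let $\Lambda$ be a set of larger cardinality than $Z$.

For each two-element subset $e=\{x,x'\}$ of $\Lambda$, take two copies $\R_{e,x}$ and $\R_{e,x'}$ of $\R$. Let $\hat X$ be the disjoint union of all these lines. Form the quotient $X$ by identifying $\R_{e,x}$ with $\R_{e,x'}$ away from the origin, and by identifying the origins of all the lines $\R_{e,x}$ that have the same $x$. We regard $\Lambda$ as a subset of $X$. Thus any two points of $\Lambda$ are the origins of a line with two origins, and $X$ is path connected.

For each $e$, choose one of its two lines. Let $\theta$ be $1$ on the positive halves of the chosen lines and $0$ elsewhere. Consider two plots of $\hat X$ with a common connected domain and the same image in $X$.
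\begin{itemize}
\item If they lie in the same line, they are equal.
\item If they lie in the two lines of one $e$, they never vanish.
\item If they lie in lines of different subsets $e$, they vanish identically.
\end{itemize}
In the last two cases, $\theta$ is constant along each of them. Lemma \ref{cocycle} therefore gives a homomorphism $d:\pi_1(X)\to\mathbb Z$. It takes the value $\pm1$ on the loop $\omega_e$ that runs from $-1$ to $1$ in $\R_{e,x}$ and returns in $\R_{e,x'}$.

The functor $\SD$ induces an equivalence of homotopy categories \cite[Theorem 1.5]{K2}, and $\SD Z$ is a $K(\mathbb Z,1)$. Hence $d$ is induced by a morphism $X\to Z$ in the homotopy category. Since $X$ is cofibrant and $Z$ is fibrant, this morphism is represented by a smooth map $\varphi$.

By cardinality, $\varphi(x)=\varphi(x')$ for some two-element subset $e=\{x,x'\}$. Then $\varphi$ has the same restriction to $\R_{e,x}$ and $\R_{e,x'}$, so $\varphi\omega_e$ is null-homotopic. This contradicts $d(\omega_e)=\pm1$. \qed

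\end{document}
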